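\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{algor}[dfn]{Algorithm}
\newtheorem{conj}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\conp}{\mathbf{coNP}}
\newcommand{\kron}{\mathtt{KRON}}
\newcommand{\dv}{\mathtt{DIV}}
\newcommand{\kdv}{\mathtt{DIV}_{\mathrm{Kron}}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\qed}{$\blacksquare$}
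\newcommand{\dia}{$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{Fast Recognition and Divisibility Testing for\\ Sparse Polynomials of Mahler Measure One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm that decides, in time polynomial in the sparse encoding, whether an integer polynomial is a product of cyclotomic polynomials. More generally, we recognize polynomials of Mahler measure $1$ in polynomial time, with no restriction on the number of terms or of variables. The algorithm rests on a degree-free structure theorem: a univariate $t$-nomial of Mahler measure $1$ is, up to a signed monomial, a quotient of products of $O(t^2\log^2t)$ binomials. We then treat the sparse divisibility problem when one of the two inputs has Mahler measure $1$. We solve this case in polynomial time when the divisor has bounded multiplicities, and in quasi-polynomial time always. It is therefore not $\conp$-hard unless all of $\np$ has quasi-polynomial time algorithms. Over finite fields, where every nonzero root is a root of unity, divisibility is known to be $\conp$-hard under randomized reductions.
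\end{abstract}

\section{Introduction}

Roots of unity are the classical source of hardness for sparse polynomials. Plaisted \cite{plaisted} used them to encode Boolean assignments, and it is $\np$-complete to decide whether {\em some} root of a sparse integer polynomial is a root of unity \cite{plaisted,ctv}. We show that deciding whether {\em every} root is a root of unity is in $\pp$. We also show that polynomials with this property are too rigid to make divisibility testing hard.

Both questions are old. Recognizing products of cyclotomic polynomials was studied in the dense encoding by Bradford and Davenport \cite{bd}. The complexity of deciding whether one sparse polynomial divides another has been open since Plaisted's work. It appears as Challenge 3 in \cite{dc} and as Open Problem 3 in \cite{roche}.

\begin{dfn}
A {\em $t$-nomial} is a polynomial with at most $t$ nonzero terms; we always take $t\geq2$. For $f=\sum_a c_ax^a\in\Z[x_1,\ldots,x_n]$ let $\supp(f):=\{a\;|\;c_a\neq0\}$, and let $\size(f)$ be the length of the list of pairs $(c_a,a)$, $a\in\supp(f)$, written in binary. The {\em Mahler measure} of a nonzero $f$ is the geometric mean of $|f|$ over the torus $|x_1|=\cdots=|x_n|=1$. We call $f$ {\em Kronecker} if its Mahler measure is $1$.

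Let $\kron$ be the problem of deciding whether an input $f\in\bigcup_n\Z[x_1,\ldots,x_n]$ is Kronecker. Let $\dv$ be the problem of deciding, for univariate $f$ and $g$, whether $g$ divides $f$ in $\Z[x]$. Its input size is $\sigma:=\size(f)+\size(g)$. Finally, $\kdv$ is the restriction of $\dv$ to pairs in which $f$ or $g$ is Kronecker. \dia
\end{dfn}

By Kronecker's theorem, $g\in\Z[x]$ is Kronecker iff it is $\pm x^a$ times a product of cyclotomic polynomials $\Phi_m$. If also $g(0)=1$ then we call $g$ {\em normalized}. Such a $g$ has a unique {\em binomial factorization}
\begin{equation}\label{eq:binom}
g=\prod_{d\in\cD(g)}(1-x^d)^{e_d},
\end{equation}
with $\cD(g)\subset\N$ finite and the $e_d$ nonzero integers. For instance,
\[1-x+x^3-x^4+x^5-x^7+x^8=\frac{(1-x)(1-x^{15})}{(1-x^3)(1-x^5)}.\]
The factorization into irreducibles can be too long to write down: $1-x^N$ has $2^k$ irreducible factors when $N$ is the product of the first $k$ primes. The binomial factorization, in contrast, is always short.

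For a nonzero $F\in\Q[x]$, let $\nu_F(m)$ denote the multiplicity of $\Phi_m$ in $F$.

\begin{thm}\label{thm:main}\mbox{}
\begin{enumerate}
\item[\bf 0.] Every normalized Kronecker $t$-nomial $g\in\Z[x]$ satisfies
\[\#\cD(g)\leq\sum_d e_d^2=O(t^2\log^2t).\]
\item[\bf 1.] $\kron\in\pp$. The binomial factorization of a normalized Kronecker $g\in\Z[x]$ can also be computed in deterministic polynomial time.
\item[\bf 2.] For $f,g\in\Z[x]$ with $g$ Kronecker, one can decide in deterministic polynomial time whether every root of $g$ is a root of $f$. If the nonzero roots of $g$ have multiplicity at most $k$, where $k\geq1$, then one can decide whether $g|f$ in deterministic time $\sigma^{O(k)}$.
\item[\bf 3.] Suppose $f,g\in\Z[x]$ are $t$-nomials, $g$ is normalized Kronecker, and $g\nmid f$. Then the least $m$ with $\nu_g(m)>\nu_f(m)$ has $O(\log^4t)$ distinct prime factors.
\item[\bf 4.] $\kdv$ can be solved for $t$-nomials in deterministic time $\sigma^{O(\log^4t)}$.
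\end{enumerate}
All implied constants are absolute.
\end{thm}

We now compare these assertions with earlier results. The tests in \cite{bd,am} are for dense input, and the degree can be exponential in $\size(f)$. The algorithms of Filaseta and Schinzel \cite{fs} and of Leroux \cite{leroux} for cyclotomic factors run in polynomial time when the number of terms is fixed. Whether a single given $\Phi_m$ divides $f$ can be decided in polynomial time \cite{ctv,bpsw}, but there are too many $m$ to try. We know of no earlier polynomial-time algorithm for $\kron$, even a randomized one in one variable.

The problem $\dv$ lies in $\conp$ under the Extended Riemann Hypothesis \cite{gko}. It is solvable in polynomial time when $\deg g$ is small \cite{lenstra}. Polynomial-time tests are also known when the quotient has few terms, and for divisors with certain patterns of large gaps \cite{ggp}. Assertions (2) and (4) assume nothing about degrees, gaps or the quotient.

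\begin{cor}\label{cor:hard}
If $\kdv$ is $\conp$-hard under polynomial-time Turing reductions, then every problem in $\np$ can be solved in deterministic time $2^{O(\log^5n)}$ on inputs of length $n$.
\end{cor}

Two neighboring problems are hard. It is $\conp$-hard to decide whether $x^N-1$ divides an {\em unexpanded product} of sparse polynomials \cite{plaisted}. And Cao, Qiu, Huang, Feng and Gao \cite{cao} recently proved that sparse divisibility over prime fields is $\conp$-hard under randomized reductions.

Several further problems become easy once the binomial factorization is known. The first of them is $\conp$-hard for general sparse polynomials \cite{plaisted}.

\begin{cor}\label{cor:easy}
For normalized Kronecker polynomials in $\Z[x]$, coprimality, squarefreeness and irreducibility can be decided in deterministic polynomial time. For any $g\in\Z[x]$, one can decide in deterministic polynomial time whether $g$ divides $x^N-1$ for some $N\geq1$, and find the least such $N$.
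\end{cor}

\begin{ex}\label{ex:sharp}
The $t$-nomial $(1-x)^{t-1}$ has $\sum e_d^2=(t-1)^2$, so our bound on $\sum e_d^2$ is optimal up to the factor $\log^2t$. Next, let $N=p_1\cdots p_k$ be a product of distinct primes, and take $g=1-x^N$ and $f=\prod_i(1-x^{N/p_i})$. These are $2^k$-nomials, and $m=N$ is the only integer with $\nu_g(m)>\nu_f(m)$. So the bound in Assertion (3) cannot be lowered below $\log_2t$. \dia
\end{ex}

\subsection{Related Work, Sawtooth Sums, and Rational Degree}

Carette and Davenport \cite{cd} proposed using the binomials $x^d-1$ as a compact vocabulary for cyclotomic factors. Assertion (0) shows that this vocabulary always suffices for Kronecker polynomials.

The proof of Assertion (0) joins two known ideas. Descartes' Rule limits how far the argument of a $t$-nomial can turn along a ray. This principle underlies the angular equidistribution of the roots of sparse polynomials (see \cite{hayman}). On the unit circle, the argument of (\ref{eq:binom}) is a sum of sawtooth functions. Bell and Bober \cite{bb} and Soundararajan \cite{sound} bounded the length of such sums by their mean square, in order to study integral factorial ratios. We use a simple version of their estimate and include its proof.

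Assertion (3) draws on Boolean function complexity. As in Plaisted's reductions, the divisors of an integer are viewed as points of a Boolean cube. We show that after a random restriction, and in a randomly chosen basis of a cyclotomic field, non-vanishing of a $t$-nomial is described by a function of degree $O(\log t)$ on this cube. We then apply Lemma \ref{lemma:hit}, whose ideas are not ours. It combines the block sensitivity bound of Nisan and Szegedy \cite{ns} with the top-degree monomial argument of Nisan and Smolensky (see \cite{bdw}), in the manner of the recent solution of the rational degree problem by Kothari, Kovacs-Deak, Wang and Yang \cite{kkwy}.

\subsection{Future Directions}

We do not settle $\dv$ for arbitrary inputs, and for unbounded multiplicities our algorithm for $\kdv$ is quasi-polynomial rather than polynomial. Our method needs $\nu_g$ to be a short combination of divisibility conditions, which can fail when $g$ has non-cyclotomic factors. We nevertheless expect the following.

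\begin{conj}
$\dv$ can be solved in randomized quasi-polynomial time.
\end{conj}

\noindent We also know of no instance worse than the second one in Example \ref{ex:sharp}.

\begin{conj}
Assertion (3) holds with $O(\log t)$ in place of $O(\log^4t)$.
\end{conj}

Section \ref{sec:back} collects some elementary facts. Assertions (0), (1) and (2) are proved in Sections \ref{sec:short}, \ref{sec:rec} and \ref{sec:sums}. Assertions (3) and (4) are proved in Section \ref{sec:cube}, and the two corollaries in Section \ref{sec:cor}.

\section{Multiplicities and Product Expansions}\label{sec:back}

Throughout, $\N=\{1,2,\ldots\}$, $\zeta_m$ is a primitive $m$-th root of unity, $\mu$ is the M\"obius function, and $\varphi$ is Euler's function. The symbol $[m|d]$ is $1$ if $m$ divides $d$ and $0$ otherwise. We let $\theta:=x\frac{d}{dx}$, and note that $\supp(\theta^jF)\subseteq\supp(F)$.

\begin{lemma}\label{lemma:mult}
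If $F\in\Q[x]$ is a nonzero $t$-nomial, then $\nu_F(m)$ is the least $j\geq0$ with $(\theta^jF)(\zeta_m)\neq0$. Moreover, $\nu_F(m)\leq t-1$.
\end{lemma}

\pf The number $(\theta^jF)(\zeta_m)=\sum_aa^jc_a\zeta_m^a$ is the $j$-th derivative of $s\mapsto F(\zeta_me^s)$ at $s=0$. This gives the first claim. These numbers cannot vanish for all $j<t$, because the Vandermonde matrix of the exponents of $F$ is invertible. \qed

\medskip
Every power series in $1+x\Z[[x]]$ has a unique expansion $\prod_{d\geq1}(1-x^d)^{e_d}$ with $e_d\in\Z$, since comparing coefficients of $x^d$ determines $e_d$ from the earlier exponents.

\begin{lemma}\label{lemma:basic}
A polynomial $g\in\Z[x]$ with $g(0)=1$ is Kronecker iff only finitely many of its exponents $e_d$ are nonzero. In that case
\begin{equation}\label{eq:nu}
\nu_g(m)=\sum_{d\in\cD(g)}e_d\,[m|d].
\end{equation}
Moreover, each $d\in\cD(g)$ divides the order of some root of $g$, and $d\leq2(\deg g)^2$.
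\end{lemma}

\pf If the product is finite then all roots of $g$ are roots of unity. So $g$ is an integer multiple of a product of cyclotomic polynomials, and $g(0)=1$ forces this integer to be $\pm1$. The converse follows from $\Phi_m=\pm\prod_{d|m}(1-x^d)^{\mu(m/d)}$. This identity also shows that each $d\in\cD(g)$ divides some $m$ with $\Phi_m|g$, and then $d\leq m\leq2\varphi(m)^2\leq2(\deg g)^2$. Equation (\ref{eq:nu}) holds because $1-x^d$ has simple roots. \qed

\section{From Descartes' Rule to Short Factorizations:\\ Proving Assertion (0)}\label{sec:short}

Sparsity enters this section only through the following lemma.

\begin{lemma}\label{lemma:arg}
Suppose $g\in\R[x]$ is a $t$-nomial with $g(0)=1$ and no roots in the open unit disc. Let $L$ be the holomorphic branch of $\log g$ on that disc with $L(0)=0$. Then $|\im L(z)|<\pi(t-1)$ whenever $|z|<1$.
\end{lemma}

\pf Fix $\alpha\in\R$ and put
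\[h(r):=\im g(re^{i\alpha})=\sum_{a>0}c_a\sin(a\alpha)\,r^a.\]
For $0\leq r<1$ we have $h(r)=0$ iff $\im L(re^{i\alpha})\in\pi\Z$. If $h$ is identically zero then, by continuity, $\im L$ vanishes along the whole radius.

Otherwise $h$ is a nonzero polynomial with at most $t-1$ terms, and so has at most $t-2$ positive roots by Descartes' Rule. If $|\im L|$ reached $\pi(t-1)$ on the radius, it would take each of the values $\pi,2\pi,\ldots,(t-1)\pi$ there. This would give $h$ at least $t-1$ positive roots. \qed

\subsection{The Proof of Assertion (0) of Theorem \ref{thm:main}}

Write $\cD:=\cD(g)$, $K:=\#\cD$ and $W:=\sum e_d^2$. The $e_d$ are nonzero integers, so $K\leq W$. We may assume $K\geq1$. Taking logarithms in (\ref{eq:binom}) gives
\[L(z)=-\sum_{n\geq1}\gamma_nz^n,\qquad\text{where }\ \gamma_n:=\sum_{d|n}\frac dn\,e_d.\]
The $\gamma_n$ are real, so the mean of $(\im L)^2$ over the circle $|z|=r$ is $\frac12\sum\gamma_n^2r^{2n}$. Letting $r\to1$ and using Lemma \ref{lemma:arg}, we obtain
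\begin{equation}\label{eq:parseval}
\sum_n\gamma_n^2\leq2\pi^2t^2.
\end{equation}

By M\"obius inversion, $e_d=\sum_{n|d}\mu(d/n)\frac nd\gamma_n$. Hence
\[W=\sum_n\gamma_nb_n,\qquad\text{where }\ b_n:=\sum_{d\in\cD,\ n|d}\mu(d/n)\,\frac nd\,e_d.\]
Using $\sum_{n|k}n^2\leq\frac{\pi^2}6k^2$, and then $|e_de_{d'}|\leq\frac12(e_d^2+e_{d'}^2)$, we find
\[\sum_nb_n^2\leq\frac{\pi^2}6\sum_{d,d'\in\cD}|e_de_{d'}|\frac{\gcd(d,d')^2}{dd'}\leq\frac{\pi^2}6\sum_{d\in\cD}e_d^2\sum_{d'\in\cD}\frac{\gcd(d,d')^2}{dd'}.\]
Fix $d$, and write $d'/d=u/v$ in lowest terms. Then $\gcd(d,d')^2/(dd')=1/(uv)$, and the $K$ choices of $d'$ give $K$ distinct pairs $(u,v)$. At least $K$ pairs in $\N^2$ satisfy $uv\leq K$, so the inner sum is at most
\[\sum_{uv\leq K}\frac1{uv}\leq(1+\ln K)^2.\]
Thus $\sum b_n^2\leq\frac{\pi^2}6W(1+\ln K)^2$. The Cauchy--Schwarz inequality and (\ref{eq:parseval}) now give
\begin{equation}\label{eq:W}
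W\leq\frac{\pi^4}3\,t^2(1+\ln K)^2\leq36\,t^2(1+\ln W)^2.
\end{equation}
Since $1+\ln W\leq4W^{1/4}$, it follows that
\begin{equation}\label{eq:B}
K\leq W\leq B(t):=(24t)^4.
\end{equation}
Substituting (\ref{eq:B}) into the right side of (\ref{eq:W}) gives $W=O(t^2\log^2t)$. \qed

\medskip
The explicit bound (\ref{eq:B}) is all that our algorithms will need.

\section{Arithmetic Progressions, Logarithmic Derivatives, and Assertion (1)}\label{sec:rec}

We will find the nonzero exponents $e_d$ in increasing order of $d$. We cannot divide the binomials out as we find them, because the intermediate quotients may be dense. Instead we use logarithmic derivatives, whose coefficients are supported on a few progressions. Here a {\em progression} is either a singleton $\{a\}$ or a set $\{a,a+d,a+2d,\ldots\}$, with $a\geq0$ and $d\geq1$ given in binary.

\begin{lemma}\label{lemma:ap}
Given progressions $A_1,\ldots,A_s$ and integers $w_1,\ldots,w_s$, let $u_n:=\sum_{i:\,n\in A_i}w_i$. In deterministic polynomial time we can find the least $n\geq0$ with $u_n\neq0$, or determine that there is none.
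\end{lemma}

\pf For any integer $X\geq0$ we have
\[U(X):=\sum_{n=0}^Xu_n^2=\sum_{i,j}w_iw_j\,\#\bigl(A_i\cap A_j\cap[0,X]\bigr).\]
Each $A_i\cap A_j$ is empty or a progression, and is found by the extended Euclidean algorithm. So $U(X)$ is computable in time polynomial in $\log X$ and the input size.

Let $a^*$ be the largest initial term and $d^*$ the product of all the common differences. The sequence $(u_n)_{n>a^*}$ has period $d^*$. So all the $u_n$ vanish iff $U(a^*+d^*)=0$. Otherwise, since $U$ is non-decreasing, binary search in $[0,a^*+d^*]$ finds the least $X$ with $U(X)>0$. \qed

\begin{algor}\label{algor:rec}\mbox{}\\
{\bf Input:} A $t$-nomial $g\in\Z[x]$ with $g(0)=1$.\\
{\bf Output:} The binomial factorization of $g$, or the declaration that $g$ is not Kronecker.\\
{\bf Description:}
\begin{enumerate}
\item[0.] Let $\Lambda$ be an empty list of pairs of integers.
\item[1.] Using Lemma \ref{lemma:ap}, find the lowest term, if any, of the power series
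\[R:=\theta g+g\sum_{(d,e)\in\Lambda}\frac{de\,x^d}{1-x^d}.\]
\item[2.] If $R=0$, output $\prod_{(d,e)\in\Lambda}(1-x^d)^e$ in factored form and stop.
\item[3.] Otherwise, write the lowest term of $R$ as $-de\,x^d$ and append $(d,e)$ to $\Lambda$.
\item[4.] If $d>2(\deg g)^2$, or if the sum of $e^2$ over $\Lambda$ exceeds $B(t)$, declare that $g$ is not Kronecker and stop. Otherwise return to Step 1. \dia
\end{enumerate}
\end{algor}

For several variables we will use the following characterization.

\begin{thm}\label{thm:boyd}{\rm \cite{boyd}}
A nonzero Laurent polynomial in $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$ has Mahler measure $1$ iff it has the form $\pm x^u\prod_i\Phi_{m_i}(x^{v_i})$, with $u\in\Z^n$ and $v_i\in\Z^n\setminus\{0\}$. \qed
\end{thm}

\subsection{The Proof of Assertion (1) of Theorem \ref{thm:main}}

{\bf One variable:} The lowest coefficient of a Kronecker polynomial is $\pm1$. We check this and divide by the lowest term, so that $g(0)=1$. Let $g=\prod_{d\geq1}(1-x^d)^{e_d}$ be its formal expansion. Then
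\[\theta g=-g\sum_{d\geq1}\frac{de_d\,x^d}{1-x^d}.\]
Suppose, inductively, that $\Lambda$ lists the pairs $(d,e_d)$ with $e_d\neq0$ and $d\leq d_0$. Then
\[R=-g\sum_{d>d_0}\frac{de_d\,x^d}{1-x^d}.\]
So $R=0$ iff no nonzero exponent remains. Otherwise the lowest term of $R$ is $-de_dx^d$, where $d$ is the next index with $e_d\neq0$. Thus Algorithm \ref{algor:rec} lists the nonzero exponents in order. Its answer in Step 2 is correct by Lemma \ref{lemma:basic}, and its answer in Step 4 is correct by Lemma \ref{lemma:basic} and (\ref{eq:B}).

Step 1 is executed at most $B(t)+1$ times. Each time, the coefficient sequence of $R$ is an integer combination of at most $t(\#\Lambda+1)$ progressions. The tests in Step 4 keep the bit-size of these progressions and their weights polynomial in $\size(g)$. So the algorithm runs in polynomial time.

\medskip\noindent
{\bf Several variables:} Let $G\in\Z[x_1,\ldots,x_n]$ be a nonzero $t$-nomial of degree at most $D$ in each variable. Order $\Z^n$ by calling a vector {\em positive} when its last nonzero coordinate is positive. By Theorem \ref{thm:boyd} we may reject unless the lowest coefficient of $G$ is $\pm1$. Dividing by the lowest term, we obtain a Laurent polynomial, still called $G$, with constant term $1$. Its other exponent vectors are positive and have sup-norm at most $D$.

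We claim that $G$ has Mahler measure $1$ iff
\begin{equation}\label{eq:multi}
G=\prod_v(1-x^v)^{e_v}
\end{equation}
for some integers $e_v$, where $v$ ranges over the positive vectors with $\|v\|_\infty\leq2D^2$. Sufficiency holds because Mahler measure is multiplicative. For necessity, apply Theorem \ref{thm:boyd}. Since $\Phi_m(1/y)=\pm y^{-\varphi(m)}\Phi_m(y)$, we can take all the $v_i$ positive, and comparing lowest terms then gives $u=0$. Widths of Newton polytopes add under multiplication, so $\varphi(m_i)\|v_i\|_\infty\leq D$. Expanding $\Phi_{m_i}$ into binomials produces vectors $v=dv_i$ with $d\leq2\varphi(m_i)^2$, and these satisfy $\|v\|_\infty\leq2D^2$. This proves the claim.

Now put $E:=D+2D^2B(t)$, $T:=2E+1$, and $\kappa(v):=\sum_iv_iT^{i-1}$. On vectors of sup-norm at most $E$, the map $\kappa$ is injective, sends positive vectors to positive integers, and is inverted by balanced base-$T$ expansion. So
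\[g(x):=G\bigl(x,x^T,\ldots,x^{T^{n-1}}\bigr)\]
is a $t$-nomial of polynomial size with $g(0)=1$. We accept iff $g$ is Kronecker and every $d\in\cD(g)$ equals $\kappa(v)$ for some $v$ with $\|v\|_\infty\leq2D^2$.

If (\ref{eq:multi}) holds then we accept, by uniqueness of the binomial factorization. Conversely, suppose we accept, and set $e_v:=e_{\kappa(v)}$. By (\ref{eq:B}) we have $\sum|e_v|\leq B(t)$. Hence all exponent vectors of the Laurent polynomial
\[G\prod_{e_v<0}(1-x^v)^{-e_v}-\prod_{e_v>0}(1-x^v)^{e_v}\]
have sup-norm at most $E$. Our substitution sends this polynomial to $0$, so it is $0$ by injectivity of $\kappa$. Thus (\ref{eq:multi}) holds. \qed

\section{Divisor Sums and Assertion (2)}\label{sec:sums}

The next device tests a polynomial at exponentially many roots of unity at once.

\begin{dfn}
A {\em divisor sum} is a function $w:\N\to\Z$ given as a finite sum $w(m)=\sum_dw_d[m|d]$ with $w_d\in\Z$. For $F\in\Z[x]$ we set
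\[\langle w,F\rangle:=\sum_{m\geq1}w(m)\sum_{\zeta\text{ of order }m}|F(\zeta)|^2.\quad\text{\dia}\]
\end{dfn}

\noindent Since $[m|d]\,[m|d']=[m|\gcd(d,d')]$, a product of divisor sums is again a divisor sum.

\begin{lemma}\label{lemma:test}
Given a divisor sum $w$ and $F=\sum_a c_ax^a\in\Z[x]$, we can compute $\langle w,F\rangle$ in deterministic polynomial time. If $w$ is everywhere nonnegative, then $\langle w,F\rangle=0$ iff $F(\zeta_m)=0$ for all $m$ with $w(m)>0$.
\end{lemma}

\pf Orthogonality of characters gives
\[\langle w,F\rangle=\sum_dw_d\sum_{\zeta^d=1}|F(\zeta)|^2=\sum_dw_d\,d\sum_{a\equiv b\ (\mathrm{mod}\ d)}c_ac_b.\]
The second claim holds because $F$ vanishes at one primitive $m$-th root of unity iff it vanishes at all of them. \qed

\subsection{The Proof of Assertion (2) of Theorem \ref{thm:main}}

The case $f=0$ is trivial, and the root $0$ is handled by comparing lowest exponents. So assume that $f\neq0$ and $g$ is normalized. By Assertion (1) and (\ref{eq:nu}), we can write $\nu_g$ as a divisor sum with $K\leq B(t)$ terms in polynomial time. Every root of $g$ is a root of $f$ iff $\langle\nu_g,f\rangle=0$. This proves the first claim.

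For $j\geq0$ let
\[w_j:=\nu_g(\nu_g-1)\cdots(\nu_g-j).\]
This is a nonnegative divisor sum with at most $(K+1)^{j+1}$ terms, and $w_j(m)>0$ iff $\nu_g(m)>j$. By Lemmas \ref{lemma:mult} and \ref{lemma:test}, we have $g|f$ iff $\langle w_j,\theta^jf\rangle=0$ for all $j$. We check this for $j=0,1,\ldots$, stopping as soon as $\langle w_j,1\rangle=0$. That happens by $j=k$, so the total time is $\sigma^{O(k)}$. \qed

\section{Unbounded Multiplicities: Proving Assertions (3) and (4)}\label{sec:cube}

Multiplicities can be as large as $t-1$, and then the last time bound is exponential. To do better we study how multiplicities vary over the divisors of one integer.

We identify a subset $S$ of a finite set $I$ with its indicator vector $y\in\{0,1\}^I$. Every real function on $\{0,1\}^I$ is given by a unique multilinear polynomial in $y$. The {\em degree} and {\em monomials} of the function are those of this polynomial. Restricting to subsets of $J\subseteq I$ means setting $y_i=0$ for $i\notin J$. For $C\subseteq I$, we write $y\oplus C$ for $y$ with the coordinates in $C$ flipped.

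\subsection{Low-Degree Functions with Disjoint Supports}

We will use Markov's inequality in the following form. If a real polynomial $q$ of degree at most $\ell$ maps $[0,r]$ into an interval of length $H$, then $|q'|\leq\ell^2H/r$ on $[0,r]$.

\begin{lemma}\label{lemma:hit}
Let $P$ and $Q$ be real functions on $\{0,1\}^I$ with $PQ=0$. Suppose that $P$ is nonnegative, not identically zero, and of degree at most $\ell$, and that $Q$ has degree $c\geq1$. Then some set of at most $2\ell^2c$ variables meets every degree $c$ monomial of $Q$.
\end{lemma}

\pf Let $T_1,\ldots,T_r$ be a maximal family of pairwise disjoint degree $c$ monomials of $Q$. Their union meets every degree $c$ monomial, so it suffices to show that $r\leq2\ell^2$.

Scale $P$ so that its maximum is $1$, attained at $y^*$. Fixing the variables outside $T_i$ to their values in $y^*$ does not change the coefficient of $T_i$ in $Q$, since $T_i$ has top degree. So there is a $C_i\subseteq T_i$ with $Q(y^*\oplus C_i)\neq0$, and hence $P(y^*\oplus C_i)=0$.

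The function $z\mapsto P\bigl(y^*\oplus\bigcup_{i:\,z_i=1}C_i\bigr)$ on $\{0,1\}^r$ has degree at most $\ell$. Its average over the $z$ with exactly $k$ ones equals $q(k)$ for a polynomial $q$ of degree at most $\ell$, because a monomial of degree $j$ has average $\binom kj/\binom rj$. We have $q(0)=1$, $q(1)=0$, and $0\leq q(k)\leq1$ for $k\in\{0,\ldots,r\}$.

Let $M$ be the maximum of $|q'|$ on $[0,r]$. Then $M\geq1$, and $q$ maps $[0,r]$ into $[-M/2,\,1+M/2]$. Markov's inequality gives $M\leq\ell^2(1+M)/r$, so $r\leq2\ell^2$. \qed

\subsection{Random Restrictions and Random Cyclotomic Bases}

Let $f$ and $g$ be as in Assertion (3), and fix $m\in\N$. Put
\[\lambda:=\lceil\log_2(2B(t))\rceil=O(\log t),\]
so that $2^\lambda\geq2t$ and $2^\lambda\geq2\,\#\cD(g)$. Let $\cP$ be the set of primes $p\geq5$ dividing $m$. For $S\subseteq\cP$ let $m_S:=m/\prod_{p\in S}p$.

\begin{prop}\label{prop:restrict}
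There is an $I\subseteq\cP$, with $\#I\geq\#\cP/2$, such that the following hold as $S$ ranges over the subsets of $I$.
\begin{enumerate}
\item[(a)] The function $S\mapsto\nu_g(m_S)$ has degree at most $\lambda$.
\item[(b)] For every $F\in\Q[x]$ with $\supp(F)\subseteq\supp(f)$ or $\supp(F)\subseteq\supp(g)$, there is a nonnegative function $P_F$ of degree at most $4\lambda$ such that
\[P_F(S)>0\iff F(\zeta_{m_S})\neq0.\]
\end{enumerate}
\end{prop}

\pf For each prime $p|m$ let $q_p:=p^{\ord_pm}$. For $a\in\Z$ let
\[\tau_p(a):=\left\lfloor\frac{p\,(a\bmod q_p)}{q_p}\right\rfloor\in\{0,\ldots,p-1\}\]
be the top base-$p$ digit of $a\bmod q_p$. Choose $I\subseteq\cP$ uniformly at random. Independently, for each $p\in\cP$, choose $s_p\in\{0,\ldots,p-1\}$ uniformly at random.

\smallskip\noindent
{\bf Step 1: Removing long monomials.} Let $d\in\cD(g)$. Either $m_S\nmid d$ for all $S\subseteq\cP$, or else $m_S|d$ holds exactly when $S$ contains
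\[T_d:=\{p\in\cP\;|\;\ord_pm=\ord_pd+1\}.\]
By (\ref{eq:nu}), the function $\nu_g(m_S)$ is therefore a combination of the monomials $\prod_{p\in T_d}y_p$. A set $T_d$ with more than $\lambda$ elements lies in $I$ with probability at most $2^{-\lambda-1}$. So (a) fails with probability at most $\#\cD(g)\,2^{-\lambda-1}\leq1/4$.

\smallskip\noindent
{\bf Step 2: Separating far exponents.} Call integers $a$ and $b$ {\em far} if $a\not\equiv b\pmod{q_p}$ for more than $4\lambda$ primes $p\in\cP$. Say that $p\in\cP$ {\em separates} $a$ and $b$ if
\[a\not\equiv b\pmod{q_p},\qquad p\notin I,\qquad\text{and}\qquad s_p\notin\{\tau_p(a),\tau_p(b)\}.\]
When the first condition holds, the other two hold with probability at least $\frac12(1-\frac2p)\geq\frac3{10}$, independently for different $p$. So a far pair is separated by no prime with probability at most
\[(0.7)^{4\lambda}<4^{-\lambda}\leq\frac1{4t^2}.\]
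There are fewer than $t^2$ unordered pairs lying within $\supp(f)$ or within $\supp(g)$. Thus, with probability greater than $3/4$, every far pair among them is separated by some prime.

Finally, $\#I\geq\#\cP/2$ with probability at least $1/2$. We can therefore fix $I$ and the $s_p$ so that this inequality, Property (a), and the separation property all hold. It remains to deduce (b).

\smallskip\noindent
{\bf Step 3: Choosing a basis.} Write $m=m'm''$ with $m':=\prod_{p\in I}q_p$. For each prime $p|m''$ fix a root of unity $\eta_p$ of order $q_p$, and let $\eta:=\prod_{p|m''}\eta_p$. For $p\in\cP\setminus I$ put
\[\cB_p:=\{\eta_p^r\;|\;0\leq r<q_p,\ \tau_p(r)\neq s_p\}.\]
This set has $\varphi(q_p)$ elements. It spans $\Q(\eta_p)$, because each relation $\sum_{j=0}^{p-1}\eta_p^{\,r+jq_p/p}=0$ involves exactly one omitted power. So it is a $\Q$-basis. For $p\in\{2,3\}$ dividing $m$, let $\cB_p$ be any $\Q$-basis of $\Q(\eta_p)$.

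Cyclotomic fields of coprime orders are linearly disjoint. Hence the products of one element from each $\cB_p$ form a $\Q$-basis $\cB$ of $\Q(\eta)$. Write
\[\eta^a=\sum_{\beta\in\cB}u_{a,\beta}\,\beta\qquad(u_{a,\beta}\in\Q).\]
If $p$ separates $a$ and $b$, then $\eta_p^a$ and $\eta_p^b$ are distinct elements of $\cB_p$, so no $\beta$ occurs in both $\eta^a$ and $\eta^b$. Consequently, for every far pair $a,b$ within $\supp(f)$ or within $\supp(g)$,
\begin{equation}\label{eq:orth}
\sum_\beta u_{a,\beta}u_{b,\beta}=0.
\end{equation}

\smallskip\noindent
{\bf Step 4: Constructing $P_F$.} Let $F=\sum_ac_ax^a$ be as in (b), and set $F_\beta:=\sum_ac_au_{a,\beta}x^a$. Given $S\subseteq I$, let $\xi$ be a uniformly random root of unity of exact order $m'/\prod_{p\in S}p$. Then $\xi\eta$ has order $m_S$, and
\[F(\xi\eta)=\sum_\beta F_\beta(\xi)\,\beta.\]
The basis $\cB$ remains linearly independent over $\Q(\xi)$. So $F(\zeta_{m_S})=0$ iff all the $F_\beta(\xi)$ vanish. It follows that
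\[P_F(S):=\mathbb E_\xi\sum_\beta|F_\beta(\xi)|^2=\sum_{a,b}c_ac_b\Bigl(\sum_\beta u_{a,\beta}u_{b,\beta}\Bigr)\,\mathbb E_\xi\,\xi^{a-b}\]
is nonnegative, and is positive exactly when $F(\zeta_{m_S})\neq0$.

To bound its degree, write $\xi=\prod_{p\in I}\xi_p$, where the $\xi_p$ are independent and uniform among the roots of unity of exact order $q_p/p^{y_p}$. Then
\[\mathbb E_\xi\,\xi^{a-b}=\prod_{p\in I}\mathbb E\,\xi_p^{a-b}.\]
The factor indexed by $p$ is real and depends only on $y_p$. It equals $1$ whenever $a\equiv b\pmod{q_p}$. So the product has degree at most $4\lambda$ unless $a$ and $b$ are far, and far pairs contribute nothing by (\ref{eq:orth}). \qed

\subsection{The Proof of Assertion (3)}

Call $m$ a {\em witness} if $\nu_g(m)>\nu_f(m)$. Witnesses exist, since $g\nmid f$ and $g$ is, up to sign, a product of cyclotomic polynomials. Let $m$ be the least witness, and take $I$ from Proposition \ref{prop:restrict}.

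We first shrink $I$ until the multiplicity of $g$ is constant. Start with $J:=I$. Suppose that $S\mapsto\nu_g(m_S)$ is not constant on the subsets of $J$, and let $j$ be its minimum there. On these subsets define
\[Q(S):=\nu_g(m_S)-j\qquad\text{and}\qquad P(S):=P_{\theta^jg}(S).\]
Since $\nu_g(m_S)\geq j$, Lemma \ref{lemma:mult} shows that $P(S)>0$ iff $Q(S)=0$. So $PQ=0$, and $P$ is not identically zero. By Lemma \ref{lemma:hit}, some set of at most $2(4\lambda)^2\lambda=32\lambda^3$ primes meets every top-degree monomial of $Q$. Deleting these primes from $J$ lowers the degree of $S\mapsto\nu_g(m_S)$.

The degree starts at no more than $\lambda$, so after at most $\lambda$ rounds we have
\[\#J\geq\#I-32\lambda^4\qquad\text{and}\qquad\nu_g(m_S)=\nu_g(m)\ \text{ for all }S\subseteq J.\]

Now put $k:=\nu_f(m)$. For nonempty $S\subseteq J$, the integer $m_S$ is less than $m$ and so is not a witness. Therefore
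\[\nu_f(m_S)\geq\nu_g(m_S)=\nu_g(m)>k.\]
By Lemma \ref{lemma:mult}, $\theta^kf$ vanishes at $\zeta_{m_S}$ for all these $S$, but not at $\zeta_m$. So on the subsets of $J$, the function $P_{\theta^kf}$ is a positive multiple of $\prod_{p\in J}(1-y_p)$. Comparing degrees gives $\#J\leq4\lambda$.

Allowing for the primes $2$ and $3$, the number of distinct primes dividing $m$ is at most
\[2+\#\cP\leq2+2\,\#I\leq\rho(t):=2+8\lambda+64\lambda^4=O(\log^4t).\quad\text{\qed}\]

\subsection{The Proof of Assertion (4)}

Every divisor in $\Z[x]$ of a Kronecker polynomial is Kronecker. So we test $g$ using Assertion (1), and answer ``no'' if $g$ is not Kronecker. As in Section \ref{sec:sums}, we may then assume that $f\neq0$, that $g\neq1$ is normalized, and that its binomial factorization is known.

Assertion (3) suggests searching over integers with few prime factors, but we cannot afford to factor the elements of $\cD(g)$. Factor refinement \cite{bds} is an adequate substitute. It finds, in polynomial time, pairwise coprime integers $b_1,\ldots,b_s>1$ such that each $d\in\cD(g)$ is a product of powers of the $b_i$. By Lemma \ref{lemma:basic}, the exponents that occur are at most $A:=\lfloor\log_2(2(\deg g)^2)\rfloor$.

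If $m$ divides some product of powers of the $b_i$, let $\widehat m$ be the least such product. Since the $b_i$ are pairwise coprime, $m$ divides a product of their powers iff $\widehat m$ does. So (\ref{eq:nu}) gives
\begin{equation}\label{eq:hat}
\nu_g(m)=\nu_g(\widehat m).
\end{equation}
For $h=\prod_ib_i^{\ell_i}$ let $U(h):=\{i\;|\;\ell_i>0\}$. We have $\widehat m=h$ iff $m|h$ and $m\nmid h/b_i$ for all $i\in U(h)$. By inclusion--exclusion, the indicator function of $\{m\;|\;\widehat m=h\}$ is therefore the divisor sum
\[\chi_h(m):=\sum_{V\subseteq U(h)}(-1)^{\#V}\Bigl[m\,\Big|\;h\big/\textstyle\prod_{i\in V}b_i\Bigr].\]

Our algorithm runs over all $h=\prod_ib_i^{\ell_i}$ with $0\leq\ell_i\leq A$ and $\#U(h)\leq\rho(t)$. For each it computes $\nu_g(h)$ from (\ref{eq:nu}), and tests whether
\[\langle\chi_h,\theta^jf\rangle=0\qquad\text{for all }j\text{ with }0\leq j<\nu_g(h).\]
It answers ``yes'' iff every test succeeds.

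By Lemmas \ref{lemma:mult} and \ref{lemma:test}, together with (\ref{eq:hat}), the test for $h$ fails iff some witness $m$ has $\widehat m=h$. If $g|f$ then there are no witnesses, so we answer ``yes''. If $g\nmid f$, let $m$ be the least witness. Since $\nu_g(m)>0$, it divides some $d\in\cD(g)$. So $\widehat m$ is defined and has exponents at most $A$. Each $b_i$ with $i\in U(\widehat m)$ shares a prime with $m$, and these primes are distinct. Assertion (3) thus gives $\#U(\widehat m)\leq\rho(t)$. So $h=\widehat m$ is tested, and we answer ``no''.

There are at most $(1+sA)^{\rho(t)}$ values of $h$, each of polynomial bit-size. Each requires fewer than $t$ applications of Lemma \ref{lemma:test}, to a divisor sum with at most $2^{\rho(t)}$ terms. The total time is $\sigma^{O(\rho(t))}=\sigma^{O(\log^4t)}$. \qed

\section{The Remaining Corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:hard}}

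On an input of length $n$, a polynomial-time reduction makes $n^{O(1)}$ queries, each with $t$ and $\sigma$ at most $n^{O(1)}$. By Assertion (4), each query can be answered in deterministic time $2^{O(\log^5n)}$. Deterministic time classes are closed under complement, so the same bound holds for $\np$. \qed

\subsection{Proof of Corollary \ref{cor:easy}}

We compute binomial factorizations by Assertion (1). Normalized Kronecker polynomials $g$ and $g^*$ are coprime iff $\langle\nu_g\nu_{g^*},1\rangle=0$. Similarly, $g$ is squarefree iff $\langle\nu_g(\nu_g-1),1\rangle=0$. Lemma \ref{lemma:test} evaluates both quantities in polynomial time.

A nonconstant $g$ is irreducible iff $g=\pm\Phi_N$ with $N:=\max\cD(g)$. Let $\Pi$ be the set of primes of the form $N/d$ with $d\in\cD(g)$; we find it by deterministic primality testing \cite{aks}. By the formula for $\Phi_N$ in the proof of Lemma \ref{lemma:basic}, we have $g=\pm\Phi_N$ iff the following two conditions hold:
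\begin{enumerate}
\item[(i)] $N$ has no prime factor outside $\Pi$.
\item[(ii)] $\#\cD(g)=2^{\#\Pi}$, and $e_d=(-1)^{\#V}$ whenever $d=N/\prod_{p\in V}p$ with $V\subseteq\Pi$.
\end{enumerate}
Condition (i) is checked by repeated division. Condition (ii) takes polynomial time if we compare cardinalities first.

Finally, an arbitrary $g\in\Z[x]$ divides some $x^N-1$ iff one of $\pm g$ is normalized, Kronecker and squarefree. The least such $N$ is then the least common multiple of the orders of the roots of $g$. By Lemma \ref{lemma:basic}, each of these orders divides an element of $\cD(\pm g)$, and each element of $\cD(\pm g)$ divides one of the orders. So $N$ is the least common multiple of $\cD(\pm g)$. \qed

\begin{thebibliography}{99}\small

\bibitem{am} J.~Abbott and N.~Mexis, {\em Cyclotomic factors and LRS-degeneracy}, arXiv:2403.08751.

\bibitem{aks} M.~Agrawal, N.~Kayal and N.~Saxena, {\em PRIMES is in P}, Ann.\ of Math.\ 160 (2004).

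\bibitem{bds} E.~Bach, J.~Driscoll and J.~Shallit, {\em Factor refinement}, J.\ Algorithms 15 (1993).

\bibitem{bpsw} N.~Balaji, S.~Perifel, M.~Shirmohammadi and J.~Worrell, {\em Cyclotomic identity testing and applications}, Proc.\ ISSAC 2021.

\bibitem{bb} J.~P.~Bell and J.~W.~Bober, {\em Bounded step functions and factorial ratio sequences}, Int.\ J.\ Number Theory 5 (2009).

\bibitem{boyd} D.~W.~Boyd, {\em Kronecker's theorem and Lehmer's problem for polynomials in several variables}, J.\ Number Theory 13 (1981).

\bibitem{bd} R.~J.~Bradford and J.~H.~Davenport, {\em Effective tests for cyclotomic polynomials}, Proc.\ ISSAC 1988.

\bibitem{bdw} H.~Buhrman and R.~de Wolf, {\em Complexity measures and decision tree complexity: a survey}, Theoret.\ Comput.\ Sci.\ 288 (2002).

\bibitem{cao} Y.~Cao, R.~Qiu, Q.-L.~Huang, R.~Feng and X.-S.~Gao, {\em Sparse polynomial divisibility test over finite field is CoNP-hard}, arXiv:2606.12130.

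\bibitem{cd} J.~Carette and J.~H.~Davenport, {\em The power of vocabulary: the case of cyclotomic polynomials}, arXiv:1002.0012.

\bibitem{ctv} Q.~Cheng, S.~P.~Tarasov and M.~N.~Vyalyi, {\em Efficient algorithms for sparse cyclotomic integer zero testing}, Theory Comput.\ Syst.\ 46 (2010).

\bibitem{dc} J.~H.~Davenport and J.~Carette, {\em The sparsity challenges}, Proc.\ SYNASC 2009.

\bibitem{fs} M.~Filaseta and A.~Schinzel, {\em On testing the divisibility of lacunary polynomials by cyclotomic polynomials}, Math.\ Comp.\ 73 (2004).

\bibitem{ggp} P.~Giorgi, B.~Grenet and A.~Perret du Cray, {\em On exact division and divisibility testing for sparse polynomials}, Proc.\ ISSAC 2021.

\bibitem{gko} D.~Grigoriev, M.~Karpinski and A.~M.~Odlyzko, {\em Short proofs for nondivisibility of sparse polynomials under the extended Riemann hypothesis}, Fund.\ Inform.\ 28 (1996).

\bibitem{hayman} W.~K.~Hayman, {\em Angular value distribution of power series with gaps}, Proc.\ London Math.\ Soc.\ 24 (1972).

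\bibitem{kkwy} R.~Kothari, M.~Kovacs-Deak, D.~Wang and R.~Z.~Yang, {\em Rational degree is polynomially related to degree}, arXiv:2601.08727.

\bibitem{lenstra} H.~W.~Lenstra, Jr., {\em Finding small degree factors of lacunary polynomials}, Number Theory in Progress, Vol.~1, de Gruyter, 1999.

\bibitem{leroux} L.~Leroux, {\em Computing the torsion points of a variety defined by lacunary polynomials}, Math.\ Comp.\ 81 (2012).

\bibitem{ns} N.~Nisan and M.~Szegedy, {\em On the degree of Boolean functions as real polynomials}, Comput.\ Complexity 4 (1994).

\bibitem{plaisted} D.~A.~Plaisted, {\em New NP-hard and NP-complete polynomial and integer divisibility problems}, Theoret.\ Comput.\ Sci.\ 31 (1984).

\bibitem{roche} D.~S.~Roche, {\em What can (and can't) we do with sparse polynomials?}, Proc.\ ISSAC 2018.

\bibitem{sound} K.~Soundararajan, {\em Integral factorial ratios}, Duke Math.\ J.\ 171 (2022).

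\end{thebibliography}
\end{document}
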